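\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
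\newcommand{\pda}{\mathord{\downarrow}}
\newcommand{\cs}{\mathbin{\circledS}}

\begin{document}

\title[Solving Difference Equations in Terms of Lower Order Equations]{Solving Linear Difference Equations of Any Order in Terms of Lower Order Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $n$ and $d$, which linear difference equations of order $n$ over $\C(x)$ can be solved in terms of equations of order at most $d$, and we give an algorithm that solves them. For $d=2$ we obtain a complete and irredundant list of cases in every order. In particular, every operator with an Eulerian Galois group is $2$-solvable, which answers a question of Bou KaedBey, van Hoeij and Tsui. The criterion resembles the one for differential equations, but spin representations give an additional obstruction when $d=7$ or $d\ge 9$.
\end{abstract}

\maketitle

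\section{Introduction}

Write $K=\C(x)$, let $\tau$ be the shift $f(x)\mapsto f(x+1)$, and let $D=K[\tau]$. We consider difference operators
\[
L=a_n\tau^n+\dots+a_1\tau+a_0\in D,\qquad a_0a_n\neq0,
\]
and their solution spaces $V(L)$ in the ring $S$ of complex sequences, where two sequences are identified if they agree for large $x$.

For $d\ge1$, let $\E_d$ be the smallest subring of $S$ that contains $K$ and the solutions of all operators of order at most $d$, and is closed under $\tau^{\pm1}$, indefinite summation and interlacing. Its elements are \emph{$d$-expressible}, and $L$ is \emph{$d$-solvable} if $V(L)\cap\E_d\ne0$. So $\E_1$ consists of the Liouvillian sequences of \cite{HS}, and $\E_2$ is the ring studied in \cite{BHT1,BHT2}.

Bou KaedBey, van Hoeij and Tsui \cite{BHT1,BHT2} showed that a $2$-solvable operator of order $3$ is reducible, or is gauge equivalent to $\tau^3+a$ or to a symmetric product $L_2^{\cs2}\cs L_1$ with $L_i$ of order $i$. They also gave an algorithm for order $3$ and proposed a list of cases for order $4$. Algorithms for that list are in \cite{BH}, where a proof of its completeness is announced for a thesis. It is proved in \cite[Section 3]{BHT2} that $2$-expressible sequences have Eulerian Galois groups. The converse is posed there as a question, and $d$-solvability is left as future work. We treat all $n$ and $d$.

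\begin{theorem}\label{thm:main}
Let $G$ be the Galois group of $L$ and let $\fs$ be a Levi subalgebra of $\Lie(G)$. Give each simple ideal of $\fs$ a value according to its type:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
A_l\ (l\ge1)&B_l\ (l\ge3)&C_l\ (l\ge2)&D_l\ (l\ge4)&G_2&F_4&E_6&E_7&E_8\\ \hline
l+1&2l+1\ \ [2^l]&2l&2l\ \ [2^{l-1}]&7&26&27&56&248
\end{array}
\]
Use the entry in brackets if the action of the ideal $\mathfrak{so}_q$ on $V(L)$ is \emph{spinorial}, i.e., does not come from a representation of $\mathrm{SO}_q$. Let $\delta(L)$ be the largest value, or $1$ if $\fs=0$. Then for every $d\ge1$:
\begin{enumerate}
\item $V(L)\subseteq\E_d$ if and only if $\delta(L)\le d$;
\item $L$ is $d$-solvable if and only if it has an irreducible right factor $L'$ with $\delta(L')\le d$.
\end{enumerate}
\end{theorem}

The group $G$ is Eulerian precisely when all simple ideals of $\fs$ are $\fsl_2$. So $V(L)\subseteq\E_2$ if and only if $G$ is Eulerian, which answers the question of \cite{BHT2}. For $d=2$ we can also list the cases. Here $D_t=K[\tau^t]$, and $\Ind$ and $\Ten$ are induction and tensor induction (Definition~\ref{def:ind}).

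\begin{theorem}\label{thm:two}
An irreducible operator $L$ of order $n$ is $2$-solvable if and only if
\begin{equation}\label{eq:form}
D/DL\cong\Ind^1_k N,\qquad N=R\otimes\bigotimes_{j=1}^r\Ten^k_{kt_j}\big(\Sym^{m_j}P_j\big),
\end{equation}
for some $r\ge0$ and $k,t_j,m_j\ge1$, a $1$-dimensional $D_k$-module $R$, and $2$-dimensional $D_{kt_j}$-modules $P_j$. One can take $N$ absolutely irreducible, and then $L$ determines its \emph{type}, which consists of $k$ and the multiset $\{(t_j,m_j)\}$. Every type with $k\prod_j(m_j+1)^{t_j}=n$ occurs.
\end{theorem}

For differential equations, solvability in terms of lower order was studied by Singer \cite{S85,S88}, Nguyen \cite{N} and Nguyen--van der Put \cite{NP}. We follow them in using the representation theory of the Galois Lie algebra, an approach that \cite{BHT2} suggests and attributes to van der Put. In that setting algebraic extensions are allowed. Here one has only interlacing, which accounts for the tensor induction in \eqref{eq:form} and for the entries in brackets.

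Section~\ref{sec:prelim} fixes notation and collects the results we cite. Section~\ref{sec:tensor} decomposes an arbitrary irreducible module. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Sections~\ref{sec:d} and~\ref{sec:two}. Section~\ref{sec:algo} gives an algorithm that computes $\delta(L)$ and all $d$-expressible solutions. In Section~\ref{sec:towers} we also allow division, algebraic extensions, nested equations and nonlinear first order equations. For $d\ge2$, we show that this makes more operators solvable exactly when $d=7$ or $d\ge9$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Difference modules}
Apart from $S$, all $D_t$-modules are finite-dimensional over $K$, and $\tau^t$ acts bijectively on them. Operators $L,L'$ are \emph{gauge equivalent} if $D/DL\cong D/DL'$. The isomorphism $\psi_t:D\to D_t$ given by $\tau\mapsto\tau^t$, $x\mapsto x/t$ carries statements about $D$-modules over to $D_t$-modules. We write $M\pda_t$ for $M$ viewed as a $D_t$-module, and call $M$ \emph{absolutely irreducible} if every $M\pda_t$ is irreducible.

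The $K$-linear endomorphisms of a $D$-module $M$ form a $D$-module $\End(M)$, on which $\tau$ acts by $\theta(X)=\tau X\tau^{-1}$. Its trace zero part is $\End_0(M)$.

\begin{definition}\label{def:ind}
Let $Q$ be a $D_t$-module. Its \emph{conjugates} are the $D_t$-modules $\tau^iQ=\tau^i\otimes Q\subseteq D\otimes_{D_t}Q$. Note that $\tau$ maps $\tau^iQ$ onto $\tau^{i+1}Q$, and that $\tau^tQ=Q$. For $t=sh$, define the $D_s$-modules
\[
\Ind^s_tQ=\bigoplus_{i=0}^{h-1}\tau^{si}Q,\qquad \Ten^s_tQ=\bigotimes_{i=0}^{h-1}\tau^{si}Q,
\]
where $\tau^s(q_0\otimes\dots\otimes q_{h-1})=\tau^sq_{h-1}\otimes\tau^sq_0\otimes\dots\otimes\tau^sq_{h-2}$.
\end{definition}

These are the usual induction and tensor induction of representation theory. If $Q$ has a solution $u$, then $\Ten^1_tQ$ has the solution $u(x)u(x+1)\cdots u(x+t-1)$.

\subsection{Galois theory}
Let $M$ be a $D$-module with Picard--Vessiot ring $\mathcal R$ and Galois group $G$. For a module $X$ built from $M$ by sums, tensor products, duals and subquotients, let $\omega(X)$ be the $\tau$-invariants of $\mathcal R\otimes_KX$. Then $V(L)\cong\omega(D/DL)^*$. We use the following results.

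\begin{itemize}
\item[(G1)] The functor $\omega$ is an equivalence of tensor categories onto the finite-dimensional representations of $G$. The Galois group of $X$ is the image of $G$ in $\mathrm{GL}(\omega(X))$ \cite[Section 1.4]{PS}.
\item[(G2)] The $G$-torsor $\operatorname{Spec}\mathcal R$ has a $K$-point \cite[Proposition 1.20]{PS}. Such a point gives $K$-linear isomorphisms $X\cong K\otimes_\C\omega(X)$ that are natural in $X$ and compatible with tensor products and duals.
\item[(G3)] The Galois group of $M\pda_t$ is a subgroup of finite index in $G$, acting on the same space. For sufficiently divisible $t$ it is $G^\circ$, and the Picard--Vessiot ring is a domain \cite[Proposition 1.20, Lemma 1.26]{PS}, \cite[Section 5]{BHT2}. So $M$ is absolutely irreducible if and only if $\omega(M)$ is irreducible under $G^\circ$.
\item[(G4)] If $M$ is irreducible but not absolutely irreducible, then $M\cong\Ind^1_pN$ for a prime $p\mid\dim M$ and an irreducible $D_p$-module $N$ \cite[Theorems 3.5 and 4.1]{BHT1}. By iteration, every irreducible $M$ is $\Ind^1_kN$ for some $k\ge1$ and some absolutely irreducible $D_k$-module $N$.
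\end{itemize}

\subsection{The invariant $\delta$}
Let $\fa$ be a simple complex Lie algebra and $W$ a nontrivial irreducible $\fa$-module. Let $\delta(\fa,W)$ be the entry of the table, taken in brackets if $W$ is spinorial. For $D_4$ the two entries agree, so triality causes no ambiguity. Let $\mu(\fa)$ be the entry without brackets. It is classical that $\mu(\fa)$ is the least dimension of a nontrivial $\fa$-module.

\begin{lemma}\label{lem:table}
We have $\delta(\fa,W)\le\dim W$. There is an irreducible $\fa$-module $U$ of dimension $\delta(\fa,W)$ such that $W$ embeds in some tensor power $U^{\otimes a}$.
\end{lemma}

\begin{proof}
All coordinates of a weight of a spinorial $W$ lie in $\frac12+\Z$. So its Weyl orbit has at least $2^l$ elements in type $B_l$ and $2^{l-1}$ in type $D_l$. This gives the inequality.

Outside types $B$ and $D$, let $U$ be a nontrivial module of least dimension. It is faithful for the simply connected group. In types $B$ and $D$, take the vector representation if $W$ is not spinorial. Otherwise take the spin or half-spin representation with the same central character as $W$. In all cases $W$ is a representation of the image of the simply connected group in $\mathrm{SL}(U)$. Hence it occurs in a tensor product of copies of $U$ and $U^*\cong\bigwedge^{\dim U-1}U$.
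\end{proof}

For a module $M$, let $\fs$ be a Levi subalgebra of the Lie algebra of its Galois group. Let $\delta(M)$ be the maximum of $1$ and all $\delta(\fa,W)$, where $\fa$ is a simple ideal of $\fs$ and $W$ is a nontrivial irreducible $\fa$-submodule of $\omega(M)$. Levi subalgebras are conjugate, so this is well defined, and $\delta(D/DL)=\delta(L)$.

\begin{lemma}\label{lem:delta}\hfill
\begin{enumerate}
\item $\delta(M)\le\dim M$ if $M\ne0$.
\item $\delta(M)=\max(\delta(M'),\delta(M/M'))$ for every submodule $M'$.
\item $\delta(M_1\otimes M_2)\le\max(\delta(M_1),\delta(M_2))$.
\item Restriction, conjugation and transport by $\psi_t$ do not change $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Lemma~\ref{lem:table}. By (G1), a Levi subalgebra for $M$, or for $M_1\oplus M_2$, maps onto a Levi subalgebra for each module in (2), or in (3). So it can be used to compute all the values. Now (2) follows from complete reducibility. For (3), an ideal that acts nontrivially, or spinorially, on a tensor product does so on one of the factors. For (4), use (G3) and the fact that conjugation and $\psi_t$ come from isomorphisms of difference fields.
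\end{proof}

\section{Tensor Factorization}\label{sec:tensor}

Let $N$ be an absolutely irreducible $D$-module with Galois group $G$, and put $V=\omega(N)$. Since $\Lie(G)$ acts faithfully and irreducibly, it is reductive and its center consists of scalars. Its Levi subalgebra $\fg=\Lie(G)\cap\fsl(V)$ also acts irreducibly. Write
\[
\fg=\bigoplus_i\fg_i,\qquad V=\bigotimes_iV_i,
\]
with $\fg_i$ simple and $V_i$ a nontrivial irreducible $\fg_i$-module.

The subspace $\fg\subseteq\End(V)$ is $G$-stable, so it corresponds to a $D$-submodule $\fL=\fL(N)$ of $\End(N)$. By (G2) we may identify $N=K\otimes V$ and $\fL=K\otimes\fg$. So $\fL$ is a split semisimple Lie algebra over $K$, and $\theta$ is a semilinear automorphism of it. It permutes the simple ideals $\fL_i=K\otimes\fg_i$. Let $t_i$ be the length of the orbit of $\fL_i$.

\begin{definition}
Let $\mathfrak I$ be an ideal of $\fL$ that is stable under $\theta^s$. A $D_s$-module structure on an $\mathfrak I$-module $W$ is \emph{compatible} if $\tau^s(Xw)=\theta^s(X)\tau^s(w)$ for all $X\in\mathfrak I$ and $w\in W$.
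\end{definition}

\begin{lemma}\label{lem:schur}
Let $W,W'$ be compatible $D_s$-modules that are isomorphic as $\mathfrak I$-modules, with $\End_{\mathfrak I}(W)=K$. Then $W\cong R\otimes W'$ for a $1$-dimensional $D_s$-module $R$.
\end{lemma}

\begin{proof}
The line $R=\Hom_{\mathfrak I}(W',W)$ is stable under $f\mapsto\tau^sf\tau^{-s}$, by compatibility. Evaluation $R\otimes W'\to W$ is an isomorphism of $D_s$-modules.
\end{proof}

\begin{lemma}\label{lem:exist}
For each $i$ there is $e_i\in\{1,2,3\}$, equal to $1$ if $\fg_i=\fsl_2$, such that the following hold.
\begin{enumerate}
\item The $\fL_i$-module $K\otimes V_i$ has a compatible $D_{t_i}$-structure.
\item For every irreducible $\fg_i$-module $U$, the $\fL_i$-module $K\otimes U$ has a compatible $D_{t_ie_i}$-structure $P$ such that $K\otimes W$ is a submodule of $P^{\otimes a}$ for every $\fg_i$-submodule $W\subseteq U^{\otimes a}$.
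\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=t_i$. Let $\sigma$ denote the action of $\tau^t$ on the first factor of a space $K\otimes_\C(\cdot)$. On $\fL_i$ we have $\theta^t=\alpha\sigma$ with $\alpha\in\operatorname{Aut}(\fg_i)(K)$. Let $e=e_i$ be the order of $\alpha$ modulo inner automorphisms. The outer automorphism group is trivial, $\Z/2$ or $S_3$, so $e\le3$.

(1) The $K$-linear map $\tau^t\sigma^{-1}$ is an isomorphism from the $\fL_i$-module $N$ to its twist by $\alpha$. Now $N$ is a sum of copies of the representation $\rho$ on $K\otimes V_i$. Hence there is an invertible $B$ with
\begin{equation}\label{eq:B}
B\rho(X)=\rho(\alpha X)B\qquad(X\in\fL_i).
\end{equation}
Let $\tau^t$ act as $B\sigma$. This action is compatible.

(2) We have $\theta^{te}=\beta\sigma^e$ with $\beta=\prod_{j=0}^{e-1}\sigma^j\alpha\sigma^{-j}$. The components of $\operatorname{Aut}(\fg_i)$ are defined over $\C$, so all factors lie in the same component as $\alpha$. Thus $\beta$ is inner: $\beta=\operatorname{Ad}(g)$ for a $\overline K$-point $g$ of the simply connected group.

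Let $\rho$ now be the representation on $K\otimes U$. The equations $B\rho(X)=\rho(\beta X)B$ are linear over $K$. By Schur's lemma their solutions over $\overline K$ are the multiples of $\rho(g)$. So there is an invertible solution $B$ over $K$, and we let $\tau^{te}$ act as $B\sigma^e$. Since $B$ is a multiple of $\rho(g)$, the map $B^{\otimes a}$ preserves $K\otimes W$. So does $\sigma$.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $j$ run through representatives of the orbits of $\theta$ on the simple ideals, and let $Q_j$ be any compatible $D_{t_j}$-structure on $K\otimes V_j$.
\begin{enumerate}
\item $N\cong R\otimes\bigotimes_j\Ten^1_{t_j}Q_j$ with $\dim R=1$.
\item $Q_j\pda_{t_je_j}\cong R_j\otimes W_j$, where $\dim R_j=1$ and $W_j$ is a submodule of a tensor power of a $D_{t_je_j}$-module $P_j$ of dimension $\delta(\fg_j,V_j)$.
\item If $\fg_j=\fsl_2$ and $\dim V_j=m_j+1$, one can take $Q_j=\Sym^{m_j}P_j$ with $\dim P_j=2$.
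\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $0\le i<t_j$, let $\theta^i\fL_j$ act on $\tau^iQ_j$ by $\theta^i(X)\tau^iq=\tau^i(Xq)$. If $\iota:Q_j\to N$ is an embedding of $\fL_j$-modules, then $\tau^iq\mapsto\tau^i\iota(q)$ is an embedding of $\theta^i\fL_j$-modules. So $\tau^iQ_j$ is the irreducible constituent of $N$ for the ideal $\theta^i\fL_j$. Therefore $N'=\bigotimes_j\Ten^1_{t_j}Q_j$ is isomorphic to $N$ as an $\fL$-module.

The $D$-structure of $N'$ is compatible. For the ideals $\theta^i\fL_j$ with $i<t_j-1$ this holds by definition, and for $i=t_j-1$ it is the compatibility of $Q_j$. Now apply Lemma~\ref{lem:schur}.

(2) Choose $U$ and a copy $W\subseteq U^{\otimes a}$ of $V_j$ by Lemma~\ref{lem:table}. Take $P_j$ and $W_j=K\otimes W$ from Lemma~\ref{lem:exist}(2), and apply Lemma~\ref{lem:schur}.

(3) Here $e_j=1$ and $U=\C^2$, so $\Sym^{m_j}P_j$ is a compatible $D_{t_j}$-structure on $K\otimes V_j$.
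\end{proof}

\begin{corollary}\label{cor:section}
Let $M$ be an irreducible $D$-module. There is $t\le\dim M$ such that $M\pda_t$ is a direct sum of modules $R\otimes W_1\otimes\dots\otimes W_h$, where $\dim R=1$ and each $W_i$ is a submodule of a tensor power of a module of dimension at most $\delta(M)$.
\end{corollary}

\begin{proof}
Write $M=\Ind^1_kN$ as in (G4). Then $M\pda_k=\bigoplus_{i<k}\tau^iN$, so $\delta(M)=\delta(N)$ by Lemma~\ref{lem:delta}. Apply Theorem~\ref{thm:tensor} to $N$ through $\psi_k$, and take $t=k\lcm_j(t_je_j)$. We have $e_j\le\dim V_j$, because $\dim V_j=2$ forces $e_j=1$. Also $t_j\le2^{t_j-1}\le(\dim V_j)^{t_j-1}$. Hence $t\le k\prod_j(\dim V_j)^{t_j}=\dim M$.
\end{proof}

\section{Solving in Terms of Order $d$ Equations}\label{sec:d}

Let $M$ be a $D_t$-module on which $\tau^t$ has matrix $A$. Iterating the recurrence $\tau^tY=AY$ from a large value of $x$, with identity matrices as initial values, gives an invertible \emph{fundamental matrix} $Y$ over $S$. Every solution vector is $Yc$ with $c$ periodic, and periodic sequences lie in $\E_1$. So the entries of $Y$ lie in $\E_d$ if and only if every $D_t$-homomorphism $M\to S$ has image in $\E_d$. In that case we call $M$ \emph{$d$-expressible}.

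\begin{lemma}\label{lem:expr}\hfill
\begin{enumerate}
\item A $D_t$-module of dimension at most $d$ is $d$-expressible.
\item Direct sums, tensor products and submodules of $d$-expressible modules are $d$-expressible.
\item A $D$-module $M$ is $d$-expressible if some $M\pda_t$ is.
\item A $D$-module $M$ is $d$-expressible if a submodule $M'$ and the quotient $M/M'$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The section $Y(tx+j)$ satisfies a system for $\tau$ with matrix $A(tx+j)$, of size at most $d$. So its entries satisfy operators of order at most $d$, and $Y$ is the interlacing of these sections.

(2) For sums and tensor products use block sums and Kronecker products. In a basis adapted to a submodule $M'$ we can write
\[
A=\begin{pmatrix}A_1&0\\B&A_2\end{pmatrix},\qquad Y=\begin{pmatrix}Y_1&0\\Y_2Z&Y_2\end{pmatrix},
\]
where $Y_1$ and $Y_2$ are fundamental matrices for $M'$ and $M/M'$. This settles submodules.

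(3) A fundamental matrix for $M$ is also one for $M\pda_t$.

(4) In the notation of (2), $\tau Z-Z=\tau(Y_2)^{-1}BY_1$. The right side has entries in $\E_d$, since $1/\det Y_2$ satisfies a first order equation. So $Z$ has entries in $\E_d$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $u\in\E_d$, then $Du$ is finite-dimensional and $\delta(Du)\le d$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $u\in S$ with these two properties. We use Lemma~\ref{lem:delta} throughout. The set $\mathcal H$ contains $K$ and all solutions of operators of order at most $d$. Let $u,v\in\mathcal H$. Then $D(\tau^{\pm1}u)=Du$, while $D(u\pm v)$ and $D(uv)$ are subquotients of $Du\oplus Dv$ and $Du\otimes Dv$. If $\tau w-w=u$, then $Dw/Du$ has dimension at most $1$. So $\mathcal H$ is a ring that is closed under shifts and summation.

Let $w$ interlace $u$ with $t-1$ zero sequences. Then $D_tw$ is the transport of $Du$ by $\psi_t$, and $(Dw)\pda_t$ is a quotient of $\bigoplus_{i<t}\tau^i(D_tw)$. Hence $w\in\mathcal H$. A general interlacing is a sum of shifts of such sequences. Thus $\E_d\subseteq\mathcal H$.
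\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $M=D/DL$. If $\delta(M)\le d$, then every composition factor of $M$ has $\delta\le d$. Each is $d$-expressible by Corollary~\ref{cor:section} and Lemma~\ref{lem:expr}(1)--(3). So $M$ is $d$-expressible by Lemma~\ref{lem:expr}(4). Conversely, suppose that a basis $u_1,\dots,u_n$ of $V(L)$ lies in $\E_d$. Then $M$ embeds in $\bigoplus_iDu_i$, so $\delta(M)\le d$ by Lemma~\ref{lem:lower}.

(2) If $0\ne u\in V(L)\cap\E_d$, then $Du$ is a quotient of $M$. An irreducible quotient of $Du$ is $D/DL'$ for an irreducible right factor $L'$ of $L$, and $\delta(L')\le d$ by Lemma~\ref{lem:lower}. The converse follows from (1) and $V(L')\subseteq V(L)$.
\end{proof}

\begin{corollary}
An irreducible operator of order $n\ge2$ fails to be $(n-1)$-solvable if and only if it is absolutely irreducible, $\fg$ is simple, and $n=\delta(\fg,V)$.
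\end{corollary}

\begin{proof}
With $D/DL=\Ind^1_kN$ as in (G4), we have $n=k\prod_i\dim V_i$, and $\delta(L)$ is the maximum of $1$ and the numbers $\delta(\fg_i,V_i)\le\dim V_i$.
\end{proof}

\section{Solving in Terms of Second Order Equations}\label{sec:two}

\subsection{The classification}
Let $N$ be as in \eqref{eq:form}. Let $T$ be a common multiple of $k$ and the $kt_j$, and put $P_{j,i}=(\tau^{ki}P_j)\pda_T$ for $0\le i<t_j$. By (G3) we can choose $T$ so that the Galois group $\Gamma$ of $R\pda_T\oplus\bigoplus P_{j,i}$ is connected.

\begin{lemma}\label{lem:type}
The module $N$ is absolutely irreducible if and only if the $P_{j,i}$ are irreducible and no two of them differ by a $1$-dimensional tensor factor. In that case $\fL(N)=\bigoplus_{j,i}\End_0(P_{j,i})$.
\end{lemma}

\begin{proof}
Let $\fs$ be a Levi subalgebra of $\Lie(\Gamma)$. As $\Gamma$ is connected, a representation of $\Gamma$ is irreducible if and only if it is irreducible under $\fs$. As an $\fs$-module, $\omega(N)$ is $\bigotimes_{j,i}\Sym^{m_j}\omega(P_{j,i})$. This is reducible if some $P_{j,i}$ is, so assume that all $P_{j,i}$ are irreducible.

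Then $\Gamma$ is reductive, and each $\omega(P_{j,i})$ is the standard module of one ideal $\fsl_2$ of $\fs$. By the Clebsch--Gordan formula, $\omega(N)$ is irreducible if and only if these ideals are distinct. Two of them coincide if and only if the space of $\fs$-homomorphisms between the two modules is nonzero. That space is then a $1$-dimensional representation of $\Gamma$, by which the two modules differ. Conversely, $\fs$ acts trivially on every $1$-dimensional representation. Finally, if the ideals are distinct, then the image of $\fs$ in $\End(\omega(N))$ is $\bigoplus\fsl(\omega(P_{j,i}))$.
\end{proof}

\begin{lemma}\label{lem:example}
For every $c\in\C$, the operator $\tau^2-\tau-(x-c)$ is absolutely irreducible.
\end{lemma}

\begin{proof}
After a translation, $c=0$. A right factor $\tau-f$ would give $f(x+1)f(x)=f(x)+x$, which is impossible by degrees. By (G4) it remains to treat the restriction to $D_2$, which is defined by $\tau^4-(2x+4)\tau^2+x(x+1)$. A right factor $\tau^2-f$ would give
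\[
f(x+2)f(x)-(2x+4)f(x)+x(x+1)=0.
\]
Leading terms force $f=x+g$ with $g=O(1)$ at infinity. The left side is then
\[
-x+x\big(g(x+2)-g(x)\big)+g(x)\big(g(x+2)-2\big)=-x+O(1),
\]
which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{The normal form.} Let $M=D/DL$ and write $M=\Ind^1_kN$ as in (G4). If $L$ is $2$-solvable, then $\delta(N)=\delta(M)\le2$, so all $\fg_i$ are $\fsl_2$. Theorem~\ref{thm:tensor}(1) and (3) give \eqref{eq:form}. Conversely, \eqref{eq:form} implies $\delta(M)=\delta(M\pda_T)\le2$ by Lemma~\ref{lem:delta}.

\emph{Uniqueness.} If $N$ is absolutely irreducible, then $k$ is the length of $M\pda_t$ for sufficiently divisible $t$. By the Jordan--H\"older theorem for $M\pda_k$, the module $N$ is unique up to conjugation. By Lemma~\ref{lem:type}, the $t_j$ are the orbit lengths of $\tau^k$ on the simple ideals of $\fL(N)$, and the $m_j+1$ are the dimensions of the corresponding $V_j$. Conjugation changes neither.

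\emph{Every type occurs.} Choose $c_0,\dots,c_r\in\C$ distinct modulo $\Z$, and put $s_j=kt_j$. Define $R$ and $P_j$ by the operators
\[
\tau^k-(x-c_0)\in D_k,\qquad \tau^{2s_j}-\tau^{s_j}-(x-c_j)/s_j\in D_{s_j}.
\]
The $P_j$ are absolutely irreducible by Lemma~\ref{lem:example}.

For a $1$-dimensional $D_T$-module with matrix $(f)$ and for $a\in\C$, put $\nu_a=\sum_{b\in a+T\Z}\ord_b(f)$. This is independent of the basis and additive in tensor products. The matrix of $\det P_{j,i}$ is a constant times $\prod_{0\le l<T/s_j}(x+ki+ls_j-c_j)$. So $\nu_a(\det P_{j,i})$ is $1$ on the set $c_j-ki+s_j\Z$ and $0$ elsewhere. These sets are pairwise disjoint. A $1$-dimensional tensor factor changes $\nu_a(\det P_{j,i})$ by an even number. Hence $N$ is absolutely irreducible by Lemma~\ref{lem:type}.

In the same way, $\nu_{c_0}(\det(\tau^iN)\pda_T)$ is $\dim N$ for $i=0$ and is $0$ for $0<i<k$. So $N,\tau N,\dots,\tau^{k-1}N$ are pairwise nonisomorphic. A nonzero $D$-submodule of $\Ind^1_kN$ therefore contains one of them, and hence all. Thus $\Ind^1_kN$ is irreducible, and we take for $L$ the minimal operator of any nonzero element.
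\end{proof}

\subsection{Examples}
The numbers of types for $n=2,\dots,8$ are $2,2,5,2,5,2,10$.

\subsubsection{Prime order}
If $n$ is prime, then the types are $(n;\varnothing)$ and $(1;\{(1,n-1)\})$. So an irreducible $L$ is $2$-solvable if and only if it is gauge equivalent to some $\tau^n+a$ or $L_2^{\cs(n-1)}\cs L_1$. For $n=3$ this is the theorem of \cite{BHT1,BHT2}.

\subsubsection{Order 4}
The two types with $k>1$ are not absolutely irreducible. The other three are
\[
R\otimes\Sym^3P,\qquad R\otimes P_1\otimes P_2,\qquad R\otimes\Ten^1_2P.
\]
The last two become tensor products of two $2$-dimensional modules over $D_2$. So the list in \cite[Section 6]{BHT1} is complete. The formula $a(n)=U(n)U(n-1)$ for OEIS A227845 in \cite{BH} has the last shape.

\subsubsection{Order 8}
Let $u(x+6)=u(x+3)+\frac x3u(x)$ with positive initial values, and put $y(x)=u(x)u(x+1)u(x+2)$. By the proof above, $Dy$ is absolutely irreducible of dimension $8$ and has type $(1;\{(3,1)\})$. By Lemma~\ref{lem:type}, $(Dy)\pda_t$ is a tensor product of $2$-dimensional modules only if $3\mid t$. So, unlike in absolute factorization, one needs sections for primes that do not divide the order.

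\section{Algorithm}\label{sec:algo}

We assume that the constants of the input lie in a computable field over which polynomials can be factored, such as a number field, and we extend it algebraically when needed. Feng's algorithm \cite{F18} computes the whole Galois group, but we need only $\fL$. The idea of locating the Lie algebra inside $\End(N)$ is used for differential equations in \cite{NP,BCDW}. The next result reduces this task to rational solutions and linear algebra. A related commutant criterion for compact Lie algebras is due to Zeier and Zimbor\'as \cite{ZZ}.

\begin{theorem}\label{thm:lie}
If $N$ is an absolutely irreducible $D$-module, then
\[
\fL(N)=\{X\in\End_0(N)\mid \varphi\circ\ad X=\ad X\circ\varphi\ \text{ for all }\varphi\in\End_D(\End(N))\}.
\]
\end{theorem}

\begin{proof}
By (G1) and (G2), the right side is $K\otimes\fh$, where $\fh$ consists of those $X\in\fsl(V)$ for which $\ad X$ commutes with $\End_G(\fgl(V))$. Since $\fg\subseteq\Lie(G)$, we have $\fg\subseteq\fh$.

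The trace form is nondegenerate on $\fg$, and the orthogonal projection $\fgl(V)\to\fg$ commutes with $G$. So every $X\in\fh$ normalizes $\fg$. Derivations of $\fg$ are inner, so $X-X_0$ centralizes $\fg$ for some $X_0\in\fg$. By Schur's lemma $X-X_0$ is a scalar. It has trace zero, so $X=X_0$.
\end{proof}

\subsection{Algorithm steps}\hfill

\noindent\textbf{Algorithm:} \texttt{TensorFactorization}\\
\textbf{Input:} An irreducible operator $L\in D$.\\
\textbf{Output:} The number $\delta(L)$, an isomorphism $D/DL\cong\Ind^1_kN$, and the modules and isomorphisms of Theorem~\ref{thm:tensor} for $N$.
\begin{enumerate}
\item Find $k$ and $N$ by repeated use of \texttt{AbsFactorization} \cite{BHT1}. View $N$ as a $D$-module through $\psi_k$.
\item Compute a basis of $\End_D(\End(N))$, as the rational solutions of a linear difference system \cite{AB}.
\item Compute $\fL$ from the linear equations in Theorem~\ref{thm:lie}.
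\item Compute the simple ideals $\fL_i$ and their orbits under $\theta$. Compute their types and the highest weights of $N$, by splitting a Cartan subalgebra over a finite extension of $K$ \cite{dG}. Read $\delta(L)$ from the table.
\item For one ideal $\fL_j$ in each orbit, find an isomorphism $\fL_j\cong K\otimes\fg_j$.
\begin{enumerate}
\item If $\dim\fL_j=3$, find a point $X\ne0$ on the conic $\operatorname{tr}(X^2)=0$ in $\fL_j$ \cite{HC}. This $X$ is nilpotent. Complete it to an $\fsl_2$-triple by linear algebra.
\item Otherwise, for $h=0,1,2,\dots$, make an ansatz for the isomorphism with numerators and a common denominator of degree at most $h$. Stop when the resulting polynomial equations have a solution with nonzero denominator and determinant.
\end{enumerate}
\item Solve \eqref{eq:B}, and its analogue in Lemma~\ref{lem:exist}(2), to obtain $Q_j$ and $P_j$. If $\dim\fL_j=3$, take $Q_j=\Sym^{m_j}P_j$.
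\item Compute $R$, the $R_j$ and the isomorphisms from the spaces $\Hom_{\mathfrak I}$ in Lemma~\ref{lem:schur}.
\end{enumerate}

Step~5 terminates because $\fL_j$ is split, by (G2). The proofs in Section~\ref{sec:tensor} work for any isomorphism $\fL_j\cong K\otimes\fg_j$, provided that $V_j$ is taken to be the constituent of $N$ under that isomorphism. So the output is correct, and the proof of Lemma~\ref{lem:expr} turns it into formulas for the solutions. Steps 1--4 already decide $d$-solvability for all $d$. Step~5(b) is never reached for a $2$-solvable operator.

\begin{remark}
For $d=2$, Steps 2--3 can be replaced by factoring. The $3$-dimensional ideals of $\fL$ are exactly the $3$-dimensional submodules of $\End_0(N)\pda_s$ with $s\le\log_2\dim N$.

Indeed, the ideal $\fL_i$ is such a submodule for $s=t_i$. Conversely, $\fsl(V)$ has no $\fg$-invariants, so a $3$-dimensional $\fg$-submodule is irreducible. Its weights lie in the root lattice, so it is the adjoint module of an ideal $\fsl_2$. That module occurs only once in $\End(V)=\bigotimes_i\End(V_i)$. Hence $L$ is $2$-solvable if and only if these submodules generate $\End(N)$ as a unital $K$-algebra.
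\end{remark}

\subsection{Reducible operators}

\begin{theorem}
Given $L$ and $d$, one can compute $\delta(L)$, a right factor $L'$ with $V(L')=V(L)\cap\E_d$, and expressions for a basis of $V(L')$ in terms of solutions of operators of order at most $d$.
\end{theorem}

\begin{proof}
Compute the composition factors of $M=D/DL$ by factoring \cite{BHMZ}, and apply \texttt{TensorFactorization} to each. This gives $\delta(L)$ by Lemma~\ref{lem:delta}(2). Put $M_0=M$. Let $M_{i+1}$ be the intersection of the kernels of all homomorphisms from $M_i$ to composition factors of $M$ with $\delta\le d$. The chain stabilizes at some $M_\infty$. Define $L'$ by $D/DL'=M/M_\infty$.

Then $\delta(M/M_\infty)\le d$, so $V(L')\subseteq\E_d$, and Lemma~\ref{lem:expr}(4) gives the expressions. Now let $u\in V(L)\cap\E_d$. If $M_\infty$ had nonzero image in $Du$, then by Lemma~\ref{lem:lower} it would have an irreducible quotient with $\delta\le d$. This contradicts the choice of $M_\infty$. So $u\in V(L')$.
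\end{proof}

\section{Allowing More Operations}\label{sec:towers}

The definition of $\E_d$ does not allow division, roots, or equations whose coefficients are earlier solutions. We now allow all of these, and nonlinear first order equations as well. For a related result on differential equations and Pfaffian functions, see \cite[Section 4]{FJN}.

\begin{definition}
Let $d\ge2$. A \emph{$d$-tower} is a chain of difference fields $(K,\tau^t)=F_0\subseteq\dots\subseteq F_s$, for some $t\ge1$, all with constants $\C$, in which each $F_{i+1}/F_i$ either
\begin{itemize}
\item[(a)] has transcendence degree at most $1$, or
\item[(b)] is generated by the entries of a fundamental matrix of a system of size at most $d$ over $F_i$.
\end{itemize}
We say that $L$ is \emph{weakly $d$-solvable} if there is a nonzero $D_t$-homomorphism $(D/DL)\pda_t\to F_s$ for some $d$-tower.
\end{definition}

Define $\mu(L)$ like $\delta(L)$, but ignoring the entries in brackets.

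\begin{theorem}\label{thm:tower}
Let $d\ge2$. Then $L$ is weakly $d$-solvable if and only if it has an irreducible right factor $L'$ with $\mu(L')\le d$. For $d\le6$ and for $d=8$, this is equivalent to $d$-solvability. For $d=7$ and for every $d\ge9$, some irreducible operator is weakly $d$-solvable but not $d$-solvable.
\end{theorem}

\begin{proof}
\emph{Necessity.} Take a fundamental matrix $Y$ of $(D/DL)\pda_t$ in a total Picard--Vessiot ring over $F_s$. Each $F_i[Y,1/\det Y]$ is a Picard--Vessiot ring over $F_i$ \cite[Section 1.3]{PS}. Their Galois groups form a chain $G_0\supseteq\dots\supseteq G_s$. By (G3) we may let these act on $V(L)$, with $\Lie(G_0)=\Lie(G)$. The solution in $F_s$ gives a nonzero vector $v$ fixed by $G_s$.

Call a simple subalgebra $\fh\subseteq\Lie(G)$ \emph{large} if $\mu(\fh)>d$. We show by induction that a large $\fh$ lies in every $\Lie(G_i)$.

In case (a), comparing transcendence degrees gives $\dim G_{i+1}\ge\dim G_i-1$. So $\fh\cap\Lie(G_{i+1})$ has codimension at most $1$ in $\fh$. A simple group that acts transitively on a curve maps onto $\mathrm{PGL}_2$, and $\fh\not\cong\fsl_2$. So the codimension is $0$.

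In case (b), let $Z$ be the new fundamental matrix, and let $\Gamma\subseteq G_i\times\mathrm{GL}_d$ be the Galois group over $F_i$ of the two systems together. It maps onto $G_i$, so $\fh$ lifts to $\Lie(\Gamma)$ by Levi's theorem. The lift maps to zero in $\fgl_d$, because $\fh$ is large. So it lies in the Lie algebra of the subgroup that fixes $Z$, and this subgroup maps into $G_{i+1}$.

Thus all large subalgebras annihilate $v$. They are permuted by $G$, so the vectors that they annihilate form a nonzero $G$-stable subspace. An irreducible $G$-submodule of it is $V(L')$ for an irreducible right factor $L'$. A simple ideal of a Levi subalgebra for $L'$ lifts to $\Lie(G)$ and acts nontrivially on $V(L')$, so it is not large. Hence $\mu(L')\le d$.

\emph{Sufficiency.} We may assume that $L=L'$. Write $D/DL=\Ind^1_kN$ as in (G4). For every simple ideal $\fL_i$ of $\fL(N)$, Lemma~\ref{lem:exist}(2) gives a compatible module $P_i$ of dimension $\mu(\fg_i)\le d$ on which $\fL_i$ acts faithfully. Restrict $N$ and all $P_i$ to a common $D_T$ such that the Picard--Vessiot ring of their direct sum is a domain. Let $F$ be its field of fractions.

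Adjoin to $K$, one at a time, fundamental matrices in $F$ of the $P_i$ and of $\det N$. This gives a $d$-tower that ends in a subfield $F'$. An element of $\operatorname{Gal}(F/F')$ acts trivially on each $\omega(P_i)$. It therefore acts trivially on each $\fg_i=\omega(\fL_i)$, because $\fL_i$ embeds in $\End(P_i)$ as a $D_T$-module. So it acts on $V$ as a scalar, of determinant $1$. Hence $\operatorname{Gal}(F/F')$ is finite, and $F/F'$ is algebraic, which is a step of kind (a). Now $N\pda_T$ has a nonzero solution in $F$ and is a direct summand of $(D/DL)\pda_T$.

\emph{Comparison.} The two entries of the table differ only for $B_3$, where they are $7$ and $8$, and for types where both are at least $9$. So $\mu(L')\le d$ is equivalent to $\delta(L')\le d$ when $d\le6$ or $d=8$.

If $d=7$ or $d\ge9$, then $l=\lfloor(d-1)/2\rfloor$ satisfies $l\ge3$ and $2l+1\le d<2^l$. Every connected linear algebraic group is a difference Galois group over $\C(x)$; see \cite[Corollary 8.6]{PS}, or \cite[Theorem 1.1]{F26} for a stronger result. By (G1) there is an irreducible $L$ whose solution space is the spin representation of $\mathrm{Spin}_{2l+1}$. It has $\mu(L)=2l+1\le d$ and $\delta(L)=2^l>d$.
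\end{proof}

In particular, Theorem~\ref{thm:two} also lists the irreducible operators that are weakly $2$-solvable.

\section{Future Work}

The algorithm has not been implemented, and we prove no complexity bound. Step~5(b) terminates but is not meant for practical use, so a direct way to split $\fL_j$ would be useful for $d\ge3$. For $d=2$, the determinant conditions of \cite{BH} might reduce the cost of finding the $3$-dimensional submodules of $\End_0(N)$. It would also be useful to know the smallest field of constants over which the $P_j$ can be defined.

\begin{thebibliography}{99}

\bibitem{AB} S. A. Abramov and M. A. Barkatou, Rational solutions of first order linear difference systems, Proc. ISSAC 1998.

\bibitem{BCDW} M. Barkatou, T. Cluzeau, L. Di Vizio and J.-A. Weil, Computing the Lie algebra of the differential Galois group of a linear differential system, Proc. ISSAC 2016.

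\bibitem{BHMZ} M. Barkatou, M. van Hoeij, J. Middeke and Y. Zhou, Hypergeometric solutions of linear difference systems, preprint, 2024.

\bibitem{BH} H. Bou KaedBey and M. van Hoeij, Algorithms for 2-solvable difference equations, arXiv:2503.13785.

\bibitem{BHT1} H. Bou KaedBey, M. van Hoeij and M. C. Tsui, Solving third order linear difference equations in terms of second order equations, Proc. ISSAC 2024; arXiv:2402.11121.

\bibitem{BHT2} H. Bou KaedBey, M. van Hoeij and M. C. Tsui, Solving order 3 difference equations, arXiv:2402.03868.

\bibitem{F18} R. Feng, On the computation of the Galois group of linear difference equations, Math. Comp. 87 (2018); arXiv:1503.02239.

\bibitem{F26} R. Feng, Inverse problem in difference Galois theory, arXiv:2611.11397.

\bibitem{FJN} J. Freitag, L. Jimenez and J. Nagloo, Special classes of functions, arXiv:2604.26187.

\bibitem{dG} W. A. de Graaf, \emph{Lie Algebras: Theory and Algorithms}, North-Holland, 2000.

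\bibitem{HS} P. A. Hendriks and M. F. Singer, Solving difference equations in finite terms, J. Symbolic Comput. 27 (1999).

\bibitem{HC} M. van Hoeij and J. Cremona, Solving conics over function fields, J. Th\'eor. Nombres Bordeaux 18 (2006).

\bibitem{N} K. A. Nguyen, On $d$-solvability for linear differential equations, J. Symbolic Comput. 44 (2009).

\bibitem{NP} K. A. Nguyen and M. van der Put, Solving linear differential equations, Pure Appl. Math. Q. 6 (2010); arXiv:0810.4039.

\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Difference Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{S85} M. F. Singer, Solving homogeneous linear differential equations in terms of second order linear differential equations, Amer. J. Math. 107 (1985).

\bibitem{S88} M. F. Singer, Algebraic relations among solutions of linear differential equations: Fano's theorem, Amer. J. Math. 110 (1988).

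\bibitem{ZZ} R. Zeier and Z. Zimbor\'as, On squares of representations of compact Lie algebras, J. Math. Phys. 56 (2015); arXiv:1504.07732.

\end{thebibliography}

\end{document}
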